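\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cop}{\mathrm{cop}}

\title{Linear control of convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radford and Taft asked whether a tensor product of two coreflexive coalgebras is coreflexive. We read the dual of a tensor product as a convolution algebra, and ask which factorizations in an algebra survive convolution with an arbitrary coalgebra. Over an infinite field $k$, this gives a positive answer whenever one factor has dimension at most $|k|$, even if only locally. The reason is a finite generation theorem for the cofinite ideals of the dual algebra. For countably infinite fields the bound is exact: in dimension $\aleph_1$ the answer is independent of ZFC.
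\end{abstract}

\section{Introduction}

In the duality theory of coalgebras, a coalgebra $C$ is called \emph{coreflexive} if it is the finite dual of its dual algebra $C^*$. Equivalently, all finite-dimensional representations of $C^*$ are continuous \cite{Taft,Rad,HR}. Radford and Taft asked in the 1970s whether this property is preserved by tensor products; see \cite{DIN}. The classical positive results assume that cofinite ideals in the dual of one factor are finitely generated on one side. The closest later work we know is by D\u{a}sc\u{a}lescu, Iovanov and N\u{a}st\u{a}sescu \cite{DIN}. They treat two factors which both embed in path coalgebras with finitely many paths between any two vertices.

In the theory of measurings, a coalgebra is instead a parameter for maps between algebras \cite{Swe}. North and P\'eroux \cite{NP} bring this view to inductive data types. There the convolution algebra $[D,A]$ is the power of $A$ by $D$ in an enriched category, and a total homomorphism is approached through partial ones, with a record of how far each extends. We borrow the first idea, although we use none of their theorems. It turns the question of Radford and Taft into a question about all powers of the single algebra $C^*$. The second resembles our construction of the elements that control these powers.

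Our main result (Theorem~\ref{thm:main}) states that, over an infinite field $k$, \emph{if $C$ is coreflexive and $\dim C\le |k|$, then $C\otimes D$ is coreflexive for every coreflexive $D$.} This settles the question for countable-dimensional coalgebras over all infinite fields, and for complex coalgebras of dimension up to the continuum. Nothing further is assumed about $D$. The bound on $C$ is needed only locally, so over infinite fields the theorem contains the result of \cite{DIN} quoted above.

This falls short of an unrestricted answer, and we prove nothing about finite fields. Some restriction is unavoidable, however. For countably infinite $k$, the next dimension is already undecidable (Theorem~\ref{thm:indep}).

Section~\ref{sec:ex} works through one coalgebra in which the mechanism can be seen by hand. Section~\ref{sec:gen} gives the general theory, with the longer proofs in the appendix.

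We end this introduction with the classical ideas behind those proofs. Passing from sums of products to their derivative is the idea of Terracini's lemma, and our version in arbitrary characteristic uses the usual dimension count for dual varieties \cite{Zak}. Deriving automatic continuity from products of bounded width is familiar from \cite{NS,BN}. The two models in Theorem~\ref{thm:indep}, and the use of ladder systems, follow the pattern of work on Whitehead's problem \cite{EM}.

\section{Illustrative example: factoring polynomials}\label{sec:ex}

\subsection{Preliminaries}

Throughout, $k$ is an infinite field and $\kappa=|k|$. For a coalgebra $D$ and an algebra $A$, the \emph{convolution algebra} $[D,A]$ is $\mathrm{Hom}(D,A)$ with the product $(gh)(d)=\sum g(d_1)h(d_2)$. Thus $C^*=[C,k]$, and currying gives an isomorphism of algebras
\[ (C\otimes D)^*\cong[D,C^*]. \]
We write $A^\circ$ for the finite dual of $A$. An ideal is \emph{cofinite} if it has finite codimension. An ideal of $C^*$ is \emph{open} if it is the annihilator $E^\perp$ of a finite-dimensional subcoalgebra $E$. It suffices that it contain the annihilator of a finite-dimensional subspace. The coalgebra $C$ is coreflexive exactly when every cofinite ideal of $C^*$ is open \cite{HR}.

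By $I^2$ we mean the set of finite sums of products of two elements of $I$, without taking any closure. The following is known \cite{Iov}.

\begin{lemma}\label{lem:square}
If $C$ is coreflexive and $I$ is an open ideal of $A=C^*$, then $I^2$ is open.
\end{lemma}
\begin{proof}
Let $\varphi\in A^*$ vanish on $I^2$. For $z\in I$, the value $\varphi(az)$ depends only on $a$ modulo $I$. So the left ideal $\{z\in I:\varphi(Az)=0\}$ has finite codimension. It therefore contains a cofinite ideal, which is open. Hence $\varphi$ is evaluation at an element of $C$.

Thus the annihilator of $I^2$ in $A^*$ is a subcoalgebra $F$ of $C$, and $I^2=F^\perp$. The canonical map $F\to(A/I^2)^*=F^{**}$ is onto, so $F$ is finite-dimensional.
\end{proof}

\subsection{The coalgebra}

Let $k=\mathbb C$, and take vertices $a,c,b_1,b_2,\dots$. Define an algebra $A$ as the product of the following components:
\begin{itemize}
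\item a copy of $k$ at each vertex;
\item the polynomials of degree $<d$, from $a$ to $b_d$ and again from $b_d$ to $c$;
\item the polynomials of degree $<2d-1$, from $a$ to $c$, once for each $d$.
\end{itemize}
Components compose by multiplication of polynomials. Then $A=C^*$, where $C$ is the direct sum of the duals of the components.

This coalgebra is coreflexive. Let $J$ be a cofinite ideal. A function with distinct values on the vertices is algebraic modulo $J$. So $J$ contains the indicator function $f$ of the vertices $b_d$ with $d\ge d_0$, for some $d_0$. Then $J$ contains all elements supported on components that start or end at these vertices. It also contains every family $z=(z_d)_{d\ge d_0}$ from $a$ to $c$: factoring each polynomial as $z_d=v_dw_d$ gives $z=vfw$. Hence $J$ is open.

The earlier results do not apply to $C$. Its component from $a$ to $c$ is infinite-dimensional. The open ideal $a^\perp$ is not finitely generated as a right ideal, since its component from $a$ to $b_d$ needs $d$ generators. The same holds for $c^\perp$ on the left.

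\subsection{The convolution algebra}\label{ssec:conv}

Now let $g\in[D,A]$ take its values among the families $z$ above. Factoring each value of $g$ does not factor $g$, because the factors do not depend linearly on the value. But fix $v_d=1$ and $w_d=t^{d-1}$. Then every $z$ can be written as
\[ z=v\,\lambda(z)+\rho(z)\,w \]
with \emph{linear} maps $\lambda$ and $\rho$. Composing with $g$ gives $g=v\,(\lambda g)+(\rho g)\,w$ in $[D,A]$, whatever $D$ is.

This formula says that the derivative of multiplication at $(v,w)$ is onto. So one point with surjective derivative controls all convolution algebras of $A$ at once.

\subsection{Finding the point}

In general such a point has infinitely many coordinates, and they must all lie in $k$. It is not enough to know that a generic point works.

\begin{example}\label{ex:switch}
Let $k=\mathbb Q$. For each nonzero linear form $\xi$ in $d$ variables $v$, take a new variable $w_\xi$ and the product $\xi(v)w_\xi$. At a point whose coordinates are indeterminates, these products have independent gradients.

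Now take $n<d$ rational points. Infinitely many $\xi$ vanish at all of them. For the corresponding products, only the $dn$ derivatives in the variables $v$ survive. So the gradients are dependent, even using the $n$ points jointly.
\end{example}

In this example the equations $\sum_{i\le n}\xi(v^i)w^i_\xi=1$ have no common rational solution. The general proof will choose a right-hand side so demanding that any solution is nearly the point we need.

\section{General theory}\label{sec:gen}

\subsection{Controlled coalgebras}

\begin{definition}[cf.\ Section~\ref{ssec:conv}]
A coalgebra $C$ is \emph{controlled} if every open ideal $I$ of $C^*$ has elements $v_1,w_1,\dots,v_n,w_n$ such that $\sum_i(v_iI+Iw_i)$ contains an open ideal.
\end{definition}

\begin{proposition}\label{prop:conv}
Let $C$ be coreflexive and controlled. For every coalgebra $D$, the canonical map
\[ C\otimes(D^*)^\circ\longrightarrow[D,C^*]^\circ \]
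is an isomorphism. In particular, $C\otimes D$ is coreflexive if $D$ is.
\end{proposition}
\begin{proof}
Put $A=C^*$, and let $\iota\colon A\to[D,A]$ be the algebra map $a\mapsto\varepsilon(-)a$. Let $J$ be a cofinite ideal of $[D,A]$. Then $I=\iota^{-1}(J)$ is open, so $\sum_i(v_iI+Iw_i)$ contains an open ideal $F^\perp$.

Choose linear maps $\lambda_i,\rho_i\colon F^\perp\to I$ with $z=\sum_i(v_i\lambda_i(z)+\rho_i(z)w_i)$. For any linear $g\colon D\to F^\perp$ we get
\[ g=\sum_i\big(\iota(v_i)(\lambda_ig)+(\rho_ig)\iota(w_i)\big)\in J. \]
So every finite-dimensional quotient of $[D,A]$ factors through some $[D,F^*]\cong F^*\otimes D^*$. Therefore $[D,A]^\circ$ is the union of the coalgebras $(F^*\otimes D^*)^\circ=F\otimes(D^*)^\circ$, over the finite-dimensional subcoalgebras $F$ of $C$.
\end{proof}

\subsection{Bilinear systems}

Let $B=B_1\sqcup B_2$ be a set of variables. A \emph{system} is a vector space $L$ of polynomials, each a linear combination of monomials $bb'$ with $b\in B_1$ and $b'\in B_2$. For $Z\subseteq B$, let $L_Z$ consist of those members of $L$ that involve only variables in $Z$.

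An \emph{$n$-tuple} is $x=(x^1,\dots,x^n)$ with $x^i\in k^B$. We also view it as a function $B\to k^n$. Put
\[ M(x)=\sum_iM(x^i),\qquad \Phi_x(M)=\Big(\frac{\partial M}{\partial b}(x^i)\Big)_{b\in B,\ i\le n}. \]
The family $\Phi_x(M)$ has finite support, and it is linear in each of $x$ and $M$.

\begin{definition}
An $n$-tuple $x$ is an \emph{$n$-term solution} of $y\in L^*$ if $M(x)=y(M)$ for all $M\in L$. The system is \emph{solvable} if every $y$ has a solution, with any number of terms. A tuple $x$ is \emph{regular} on $L$ if $\Phi_x$ is injective on $L$.
\end{definition}

Solutions can be padded with zeros. The next two lemmas deal with finite-dimensional subspaces.

\begin{lemma}[Proof in Appendix~\ref{app:sard}]\label{lem:sard}
Let $G$ be a finite-dimensional system. If every functional on $G$ has an $n$-term solution, then some $n$-tuple is regular on $G$.
\end{lemma}

\begin{lemma}\label{lem:width}
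If $L$ is solvable, there is an $n_0$ such that every functional on every finite-dimensional subspace of $L$ has an $n_0$-term solution.
\end{lemma}
\begin{proof}
Suppose not. Write $L=E\oplus L'$ with $E$ finite-dimensional. The functionals vanishing on $L'$ form a finite-dimensional space, so they all have $m$-term solutions for a single $m$. If a bound $n$ worked for $L'$, then $n+m$ would work for $L$: solve on the relevant subspace of $L'$ first, and then correct the values on $E$. So no bound works for $L'$.

We can therefore choose independent finite-dimensional subspaces $G_1,G_2,\dots$ and functionals $y_n\in G_n^*$ with no $n$-term solution. A common extension of the $y_n$ to $L$ has no solution, a contradiction.
\end{proof}

\subsection{Partial tuples}

A \emph{partial $n$-tuple} is a function $u\colon Z\to k^n$ with $Z\subseteq B$. We now record how far it is from extending to solutions.

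\begin{definition}[cf.\ Example~\ref{ex:switch}]\label{def:defect}
A finite-dimensional subspace $G\subseteq L$ is \emph{blocked} by $u$ if some functional on $G$ has no $n$-term solution extending $u$.

An $n$-tuple $a$ has \emph{small defect} if $B$ has a well-ordering without last element that satisfies the following. For every proper initial segment $Z$ there is a subspace $E_Z\subseteq L$ of dimension $<\kappa$ such that every subspace blocked by $a|_Z$ meets $L_Z+E_Z$ nontrivially.
\end{definition}

Whether $G$ is blocked by $u$ depends only on the values of $u$ at the finitely many variables of $G$.

\begin{proposition}[Proof in Appendix~\ref{app:special}]\label{prop:special}
Let $L$ be solvable, with $n_0$ as in Lemma~\ref{lem:width}. If some $n$-tuple with $n\ge n_0$ has small defect, then some $3n$-tuple is regular on $L$.
\end{proposition}

\begin{theorem}\label{thm:regular}
A solvable system of dimension at most $\kappa$ has a regular tuple.
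\end{theorem}
\begin{proof}
After discarding or adding unused variables, we may assume $|B|=\kappa$. Call the triples $(n,b,\lambda)$ with $b\in B$ and $\lambda\in k^n$ \emph{atoms}, and enumerate them in order type $\kappa$. A finite partial tuple is a finite set of atoms.

We define a functional $y$ on an increasing chain of subspaces, starting from $0$. At stage $\alpha<\kappa$ we treat in turn each nonempty finite partial $n$-tuple $u$ whose last atom has index $\alpha$, as follows. Suppose some subspace $G$ blocked by $u$ meets the current domain of $y$ trivially. Then we add one such $G$ to the domain, giving $y$ values on $G$ that have no $n$-term solution extending $u$. Otherwise we do nothing.

The domain $E_\alpha$ after stage $\alpha$ has finite dimension if $\alpha$ is finite, and dimension at most $|\alpha|$ otherwise. At the end, extend $y$ to $L$.

Let $a$ be an $n$-term solution of $y$ with $n\ge n_0$. Order $B$ by the indices of the atoms $(n,b,a(b))$; the order type is $\kappa$. Let $Z$ be a proper initial segment, and let $\alpha<\kappa$ bound the indices of its atoms.

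A subspace $G$ blocked by $a|_Z$ is blocked by a finite restriction $u$ of $a|_Z$. This $u$ is nonempty because $n\ge n_0$. Since $a$ extends $u$ and solves $y$, we did nothing when treating $u$. So $G$ meets $E_\alpha$ nontrivially. Thus $a$ has small defect, and Proposition~\ref{prop:special} applies.
\end{proof}

\subsection{Tensor products}

For an idempotent $e\in C^*$, put $C_e=\{\sum e(c_1)c_2e(c_3):c\in C\}$.

\begin{definition}
A coalgebra $C$ has \emph{local dimension at most $\lambda$} if for every open ideal $I$ there is an idempotent $e$ with $1-e\in I$ and $\dim C_e\le\lambda$.
\end{definition}

\begin{example}
This holds if $\dim C\le\lambda$, with $e=1$. For infinite $\lambda$, it also holds for every subcoalgebra of a path coalgebra with at most $\lambda$ paths between any two vertices. There we take for $e$ the indicator function of a large finite set of vertices.
\end{example}

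\begin{theorem}\label{thm:main}
Let $k$ be an infinite field, and let $C$ be a coreflexive coalgebra of local dimension at most $|k|$. Then:
\begin{enumerate}
\item $C$ is controlled,and every cofinite ideal of $C^*$ has the form $\sum_{j=1}^m(x_jC^*+C^*x_j)$;
\item $[D,C^*]^\circ\cong C\otimes(D^*)^\circ$ for every coalgebra $D$;
\item $C\otimes D$ is coreflexive for every coreflexive coalgebra $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $I=E^\perp$ be an open ideal. Choose an idempotent $e$ with $f=1-e\in I$ and $\dim C_e\le\kappa$. By Lemma~\ref{lem:square}, $I^2=F^\perp$ is open.

Since $I=(C/E)^*$, the subcoalgebra $F$ is the kernel of the map $C\to C/E\otimes C/E$ induced by $\Delta$. Take two copies of a basis of $C/E$ as variables. Then $C/F$ becomes a system and $k^B=I\times I$. The class of $c$ is the polynomial $(v,w)\mapsto(vw)(c)$. This system is solvable, because $(C/F)^*=I^2$.

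The image $L$ of $C_e$ in $C/F$ is therefore solvable too, and it has dimension at most $\kappa$. By Theorem~\ref{thm:regular} it has a regular tuple $x=((v_i,w_i))_{i\le n}$. The transpose of the injection $\Phi_x$ is the surjection
\[ (I\times I)^n\to L^*,\qquad ((v'_i,w'_i))_i\mapsto\sum_i(v_iw'_i+v'_iw_i)\big|_L. \]
So each $z\in I^2$ agrees on $C_e$ with some $z'\in\sum_i(v_iI+Iw_i)$. The difference $r=z-z'\in I$ satisfies $ere=0$. Hence $r=fr+erf\in fI+If$, and
\[ I^2\subseteq fI+If+\sum_i(v_iI+Iw_i). \]
Thus $C$ is controlled. For the $x_j$, take $f$, the $v_i$, the $w_i$ and a basis of a complement of $I^2$ in $I$. Parts (2) and (3) follow from Proposition~\ref{prop:conv}.
\end{proof}

\subsection{The next dimension}

We end by showing that ZFC cannot improve the bound for countable fields.

\begin{theorem}[Proof in Appendices~\ref{app:cohen} and~\ref{app:ladder}]\label{thm:indep}
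Consider countably infinite fields $k$.
\begin{enumerate}
\item After adding $\aleph_2$ Cohen reals, the conclusions of Theorem~\ref{thm:main} hold, over every such $k$, for all coreflexive coalgebras of local dimension at most $\aleph_1$.
\item Under $\mathrm{MA}+\neg\mathrm{CH}$, over every such $k$, there is a coreflexive coalgebra $C$ of dimension $\aleph_1$ for which $C\otimes C^{\cop}$ is not coreflexive.
\end{enumerate}
Hence, if ZFC is consistent, it does not decide whether tensor products of coreflexive $\mathbb Q$-coalgebras of dimension at most $\aleph_1$ are coreflexive.
\end{theorem}

Here $C^{\cop}$ is coreflexive along with $C$, since its dual is the opposite algebra of $C^*$.

\section{Conclusions \& Vista}

Coreflexivity gives factorizations in $C^*$, one element at a time. We have shown that, in local dimension at most $|k|$, these can be replaced by a single linear formula. Such a formula holds in every convolution algebra of $C^*$, and this answers the question of Radford and Taft in that range.

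Two questions suggest themselves. The first is whether the bound $|k|$ is also exact for uncountable fields such as $\mathbb C$. The second is whether a coreflexive coalgebra must be controlled if its tensor product with every coreflexive coalgebra is coreflexive.

\begin{thebibliography}{99}
\bibitem{BN} G.~M. Bergman and N. Nahlus. Homomorphisms on infinite direct product algebras, especially Lie algebras. \emph{J. Algebra} 333, 2011.
\bibitem{DIN} S. D\u{a}sc\u{a}lescu, M.~C. Iovanov and C. N\u{a}st\u{a}sescu. Quiver algebras, path coalgebras and coreflexivity. \emph{Pacific J. Math.} 262:49--79, 2013.
\bibitem{DS} K.~J. Devlin and S. Shelah. A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$. \emph{Israel J. Math.} 29, 1978.
\bibitem{EM} P.~C. Eklof and A.~H. Mekler. \emph{Almost Free Modules}. North-Holland, 1990.
\bibitem{HR} R.~G. Heyneman and D.~E. Radford. Reflexivity and coalgebras of finite type. \emph{J. Algebra} 28:215--246, 1974.
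\bibitem{Iov} M.~C. Iovanov. On extensions of rational modules. arXiv:1110.2511.
\bibitem{Kun} K. Kunen. \emph{Set Theory: An Introduction to Independence Proofs}. North-Holland, 1980.
\bibitem{NS} N. Nikolov and D. Segal. On finitely generated profinite groups, I. \emph{Ann. of Math.} 165, 2007.
\bibitem{NP} P.~R. North and M. P\'eroux. Coinductive control of inductive data types. \emph{CALCO 2023}, LIPIcs 270. arXiv:2303.16793.
\bibitem{Rad} D.~E. Radford. Coreflexive coalgebras. \emph{J. Algebra} 26:512--535, 1973.
\bibitem{Swe} M.~E. Sweedler. \emph{Hopf Algebras}. Benjamin, 1969.
\bibitem{Taft} E.~J. Taft. Reflexivity of algebras and coalgebras. \emph{Amer. J. Math.} 94:1111--1130, 1972.
\bibitem{Zak} F.~L. Zak. \emph{Tangents and Secants of Algebraic Varieties}. AMS, 1993.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:sard}}\label{app:sard}

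Only finitely many variables matter. Suppose that no $n$-tuple over $k$ is regular. As $k$ is infinite, the minors of $\Phi_x$ of size $\dim G$ vanish identically. So no $n$-tuple over the algebraic closure is regular either. We work over that closure.

View the elements of $G$ as bilinear forms. Partition $\mathbb P(G)$ into finitely many smooth irreducible locally closed subvarieties on which the rank is constant. Let $S\subseteq G\setminus\{0\}$ be the cone over one of them, of rank $r$.

Let $M\in S$ and $M'\in T_MS$. The minors of size $r+1$ of $M+\epsilon M'$ vanish modulo $\epsilon^2$. In bases where $M=\mathrm{diag}(1_r,0)$, this says that the lower right block of $M'$ is zero. Hence $M'(v,w)=0$ whenever $M(v,-)=0$ and $M(-,w)=0$. Therefore, if $\Phi_x(M)=0$, the functional $M'\mapsto M'(x)$ vanishes on $T_MS$.

The variety $\{(M,y)\in S\times G^*:y|_{T_MS}=0\}$ has dimension $\dim G$. Its projection to $G^*$ is invariant under scaling $M$, so the image has smaller dimension. Every $x$ satisfies $\Phi_x(M)=0$ for some $M\ne0$. So all functionals with an $n$-term solution lie in finitely many proper subvarieties of $G^*$. But they include all $k$-points, which are Zariski dense. This is a contradiction. \qed

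\subsection{Proof of Proposition~\ref{prop:special}}\label{app:special}

Let $a$ have small defect, and fix a well-ordering as in Definition~\ref{def:defect}. Put $N=\ker\Phi_a\subseteq L$ and $N_Z=N\cap L_Z$. It suffices to find two $n$-tuples that are jointly regular on $N$. Write $\Phi^Z_x$ for the components of $\Phi_x$ with $b\notin Z$. This map kills $N_Z$.

\medskip\noindent\emph{Step 1: consequences of small defect.}
Let $Z$ be a proper initial segment. Choose a complement $N'$ of $N\cap(L_Z+E_Z)$ in $N$. Then $N_Z\oplus N'$ has codimension $<\kappa$ in $N$, and no finite-dimensional $G\subseteq N'$ is blocked by $a|_Z$.

Each $M\in N$ has zero gradient at each $a^i$, and so also vanishes there by bilinearity. Hence $M(x)=M(x-a)$ for all $n$-tuples $x$. It follows that every functional on such a $G$ has an $n$-term solution vanishing on $Z$.

Let $\overline M$ be $M$ with the variables in $Z$ set to zero. Then $M\mapsto\overline M$ is injective on $G$, and Lemma~\ref{lem:sard} applies to its image. We obtain an $n$-tuple $c$, vanishing on $Z$, such that $\Phi^Z_c$ is injective on $G$. This has two consequences.

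\begin{enumerate}
\item[(a)] \emph{For $b\notin Z$, the space $N_{Z\cup\{b\}}/N_Z$ has dimension $<\kappa$.}

Indeed, $M\mapsto\overline M$ kills $N_{Z\cup\{b\}}$ and is injective on $N'$.

\item[(b)] \emph{Let $\xi$ be an $n$-tuple over an extension field $K$, whose entries outside $Z$ are algebraically independent over the field generated by $k$ and the entries on $Z$. Then the kernel of $\Phi_\xi$ on $N\otimes K$ has image of dimension $<\kappa$ in $(N/N_Z)\otimes K$.}

For $G$ as above, some minor of $\Phi^Z_c|_G$ of size $\dim G$ is a nonzero homogeneous polynomial in the entries of $c$ outside $Z$. It is the top-degree part of the same minor of $\Phi^Z_\xi|_G$. So $\Phi^Z_\xi$ is injective on $N'\otimes K$. It kills $N_Z\otimes K$, and (b) follows.
\end{enumerate}

\noindent\emph{Step 2: specializing one entry at a time.}
Start with two $n$-tuples $\xi,\xi'$ whose entries are all independent indeterminates. We replace these entries one by one with elements of $k$. We follow the order of $B$, and treat the $2n$ entries at each variable consecutively. We maintain the following condition, over the field generated by the indeterminates:
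\[ \Phi_\xi\text{ and }\Phi_{\xi'}\text{ are jointly injective on }N. \tag{$*$} \]

Condition $(*)$ can be tested on finite-dimensional subspaces of $N$. It holds at the start by Lemmas~\ref{lem:width} and~\ref{lem:sard}. Each test involves finitely many entries, so $(*)$ also passes to limit stages, including the end of the process.

Now suppose that we must replace an entry $t$ at the variable $b$. By symmetry, assume that it belongs to $\xi$. Let $Z=\{b':b'<b\}$, and let $K$ be generated over $k$ by the other indeterminates. Let $H$ be the kernel of $\Phi_{\xi'}$ on $N\otimes K$. By (b) for $Z\cup\{b\}$ and (a) for $Z$, the image of $H$ in $(N/N_Z)\otimes K$ has dimension $<\kappa$.

Write $\Phi_\xi=\Psi+t\Theta$ with $\Psi,\Theta$ defined over $K$. The map $\Theta$ kills $N_Z$, since the polynomials in $N_Z$ do not involve $b$. Thus $H=H_0\oplus H_1$, where $\Theta(H_0)=0$ and $\dim H_1<\kappa$.

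By $(*)$, the map $\Psi$ is injective on $H_0$, and $\Psi+t\Theta$ is injective on $H_1$ modulo $\Psi(H_0)$, over $K(t)$. For each finite subset of a basis of $H_1$, the latter is witnessed by a minor which is a nonzero polynomial in $t$. These polynomials have fewer than $\kappa$ roots in total. Replacing $t$ with any other element of $k$ preserves $(*)$.

At the end, $\xi$ and $\xi'$ are tuples over $k$, and $(a,\xi,\xi')$ is regular on $L$. \qed

\subsection{Proof of Theorem~\ref{thm:indep}(1)}\label{app:cohen}

The proof of Theorem~\ref{thm:main} uses the dimension bound only to find a regular tuple. By Proposition~\ref{prop:special}, it suffices to find an $n$-tuple of small defect, with $n\ge n_0$, for a solvable system $L$ with $B=\omega_1$.

Let $g\colon\omega_2\to\omega$ be generic over $V$ for the forcing by finite partial functions. We use two standard facts \cite[Ch.~VII--VIII]{Kun}. This forcing has the countable chain condition. For $J\subseteq\omega_2$ in $V$, the part of $g$ outside $J$ is generic over $V[g|_J]$.

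The field $k$ and the system $L$ are coded by subsets of $\omega_1$. So they lie in some $V[g|_J]$ with $|J|\le\aleph_1$. Taking this as the ground model, we may assume $k,L\in V$.

In $V$, enumerate $k$ in type $\omega$. Also choose a basis $(M_\gamma)_{\gamma\in\Gamma}$ of $L$, with $\Gamma\subseteq\omega_1$, that contains a basis of $L_\alpha$ for each $\alpha<\omega_1$. Let $y(M_\gamma)$ be the $g(\gamma)$-th element of $k$. In $V[g]$, let $a$ be an $n$-term solution of $y$ with $n\ge n_0$.

Fix a name for $a$ in which each $a(b)$ depends on countably many coordinates of $g$. Put
\[ J_\alpha=\omega_2\setminus\{\gamma\in\Gamma:M_\gamma\notin L_\alpha\}. \]
Consider the ordinals $\alpha$ such that every $a(b)$ with $b<\alpha$ depends only on coordinates in $J_\alpha$. They form a closed unbounded set $T\subseteq\omega_1$ containing $0$.

Fix $\alpha\in T$ and a finite set $F\subseteq B$, and let $u=a|_{\alpha\cup F}$. Both $u$ and $y|_{L_\alpha}$ lie in $W=V[g|_{J_\alpha}]$. Being blocked by $u$ is absolute between $W$ and $V[g]$, since it only quantifies over finite sequences from $k$.

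Suppose that for every finite-dimensional $E$, some subspace $G$ blocked by $u$ meets $L_\alpha+E$ trivially. A condition on the coordinates outside $J_\alpha$ determines $y$ only on such a space $L_\alpha+E$. So it can be extended to force $y|_G$ to have no $n$-term solution extending $u$. These extensions form a dense set in $W$. By genericity $a$ does not solve $y$, which is a contradiction.

Hence, for some finite-dimensional $E$, every subspace blocked by $u$ meets $L_\alpha+E$ nontrivially. Now reorder each interval between consecutive points of $T$ in type at most $\omega$. Every proper initial segment of the resulting order has the form $\alpha\cup F$ above. So $a$ has small defect. \qed

\subsection{Proof of Theorem~\ref{thm:indep}(2)}\label{app:ladder}

For each countable limit ordinal $\delta$, fix a strictly increasing cofinal map $\eta_\delta\colon\omega\to\delta$, its \emph{ladder}. The ranges of distinct ladders have finite intersection. We use the following consequence of $\mathrm{MA}+\neg\mathrm{CH}$; see \cite{DS} and \cite[VI.4.6]{EM}.

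\begin{quote}
\emph{Uniformization.} Given a countable set $Y$ and maps $y_\delta\colon\omega\to Y$, there is $h\colon\omega_1\to Y$ such that, for every $\delta$, we have $h(\eta_\delta(n))=y_\delta(n)$ for all but finitely many $n$.
\end{quote}

\noindent\emph{The coalgebra.}
For each $d\ge1$, enumerate $k^d\setminus\{0\}$ as $(\xi_{d,n})_{n<\omega}$. Consider the quiver
\[ a\longrightarrow(d,\delta)\longrightarrow(d,\delta,n)\longrightarrow c, \]
where $d,\delta,n$ vary and each displayed arrow stands for a space $k^d$ of arrows. For $e=(d,\delta,n)$, let $\xi_e$ be $\xi_{d,n}$ in the space from $a$ to $(d,\delta)$. Let $R_e$ and $Q_e$ be the spaces entering and leaving $e$. Put
\[ \eta(e)=\eta_\delta(n),\qquad X_e=\xi_e\otimes R_e\otimes Q_e\cong k^d\otimes k^d. \]
We call $d$ the \emph{level} of $e$.

Let $L\subseteq\bigoplus_eX_e$ consist of the families $(\tau_e)$ such that, for all $d$ and $\alpha$, the $\tau_e$ of level $d$ with $\eta(e)=\alpha$ sum to zero in $k^d\otimes k^d$. Let $C$ be spanned by the vertices, the arrows, the spaces $\xi_e\otimes R_e$ and $R_e\otimes Q_e$, and $L$. This is a subcoalgebra of the path coalgebra, of dimension $\aleph_1$. Let $\widetilde C$ be the larger subcoalgebra with $\bigoplus_eX_e$ in place of $L$.

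\medskip\noindent\emph{$C$ is coreflexive.}
Let $J$ be a cofinite ideal of $A=C^*$. Its intersection with the subalgebra of functions on the vertices is an intersection of finitely many maximal ideals. Each of these is given by an ultrafilter.

Each ultrafilter is countably complete. Otherwise some countable partition has no piece in it, and a function taking a different constant value on each piece is transcendental in the quotient. A countably complete ultrafilter on a set of size $\aleph_1$ is principal, by Ulam's theorem. So $J$ contains the indicator function $f$ of the complement of a finite set $F$ of vertices, and we may assume $a,c\in F$.

Since $fA+Af\subseteq J$, only the finitely many components of $C$ with both endpoints in $F$ remain. For each, we must show that $J$ contains all functionals on it that vanish on some fixed finite-dimensional subspace. Only two kinds of component are infinite-dimensional.

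The first is $\bigoplus_nR_e\otimes Q_e$, from a fixed $(d,\delta)$ to $c$. A bilinear form on $k^d$ has rank at most $d$. So a functional vanishing on the summands with $e\in F$ is a sum of $d$ products $pfq$, and lies in $J$.

The second is $L$. A functional vanishing on $L\cap\bigoplus_{e\in F}X_e$ is the restriction of a family $z\in\prod_eX_e^*$ with $z_e=0$ for $e\in F$. The part of $z$ over each of the finitely many vertices $(d,\delta)\in F$ is again a sum of $d$ products $pfq$. So we may assume that $z$ vanishes over these vertices.

For each $d$, uniformize the maps $n\mapsto z_{(d,\delta,n)}$ by some $h_d\colon\omega_1\to(k^d\otimes k^d)^*$. Reset $h_d$ to zero on the ladders $\eta_\delta$ with $(d,\delta)\in F$. It still uniformizes, because distinct ladders meet finitely.

The family $(h_d(\eta(e)))_e$ vanishes on $L$, so we may subtract it from $z$. Now $z$ has finite support over each $(d,\delta)$, and is zero over those in $F$. As $k$ is infinite, there is a functional $v$ on the arrows leaving $a$ with $v(\xi_e)\ne0$ whenever $z_e\ne0$. Define $w$ on $R_e\otimes Q_e$ to be $z_e/v(\xi_e)$ for these $e$, and zero elsewhere. Then $z|_L=vfw\in J$. Thus $J$ is open.

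\medskip\noindent\emph{$C\otimes C^{\cop}$ is not coreflexive.}
Call a $4$-linear form on $k^d$ \emph{split} if it is a product of two forms in complementary nonempty sets of arguments. A split form depends on at most $d^3+d$ parameters, and $\frac d3(d^3+d)<d^4$. Since $k$ is infinite, there is a form $\Omega_d$ that is not a sum of at most $d/3$ split forms.

Let $I$ be the annihilator of the grouplike elements $a\otimes c$ and $c\otimes a$. Suppose that $C\otimes C^{\cop}$ is coreflexive. Then $I^2$ is open by Lemma~\ref{lem:square}.

Define $z$ on $\widetilde C\otimes\widetilde C^{\cop}$ to be $\Omega_d$ on $X_e\otimes X_e$ for each $e$ of level $d\ge d_0$, and zero on all other summands. For large $d_0$, the restriction of $z$ to $C\otimes C^{\cop}$ lies in the open ideal $I^2$. Write it as $\sum_{l=1}^mv_lw_l$ with $v_l,w_l\in I$. Extend each $v_l$ and $w_l$ linearly to $\widetilde C\otimes\widetilde C^{\cop}$.

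The comultiplication on $X_e\otimes X_{e'}$ has $16$ terms. In the value of $v_lw_l$, two of them vanish because $v_l(a\otimes c)=w_l(c\otimes a)=0$. Two more carry the scalar factors $v_l(\xi_e\otimes c)$ and $w_l(c\otimes\xi_{e'})$. When $e$ and $e'$ have the same level, the other $12$ are split forms.

Fix $d>\max(d_0,144m)$. Since $d>2m$, for every $\delta$ there is a vertex $e=(d,\delta,n)$ with
\[ v_l(\xi_e\otimes c)=w_l(c\otimes\xi_e)=0\qquad(1\le l\le m). \]
As $\eta(e)<\delta$, Fodor's lemma gives three distinct such vertices $e_1,e_2,e_3$ with the same value of $\eta$.

For $\tau,\tau'\in k^d\otimes k^d$, the element
\[ (\tau_{e_1}-\tau_{e_2})\otimes(\tau'_{e_1}-\tau'_{e_3}) \]
lies in $L\otimes L$, where $\tau_e$ denotes the copy of $\tau$ in $X_e$. The value of $z$ on it is $\Omega_d(\tau\otimes\tau')$. Computing the same value from $\sum_lv_lw_l$ writes $\Omega_d$ as a sum of $4\cdot12\cdot m<d/3$ split forms. This is a contradiction. \qed

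\end{document}
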